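# Convergent reduction of driven two-level systems in motion to classical oscillator equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Böhringer and Friedrich decoupled a laser-driven two-level atom with quantized motion into oscillator equations with operator-valued coefficients. Their construction needs a common potential for both states and a uniform Rabi frequency, and beyond linear potentials it yields a formal weak-potential expansion. We reduce the problem to *classical* oscillator equations for every smooth potential of bounded curvature, allowing state-dependent forces, beam profiles and arbitrary pulses. (a) The propagator is a series whose remainder after $N$ terms has operator norm at most $\eta^N/N!$, with an explicit $\eta$. It converges for all potential strengths and pulse durations, uniformly in the initial state. For plane waves $\eta$ is independent of the Rabi frequency, detuning and phase noise. (b) For quadratic potentials each order follows from a finite system of ordinary differential equations, and the bound improves to $(\eta^2/2)^N/N!$. (c) In a harmonic trap no basis diagonalizes the detuning at all times, even up to a bounded error. Among overcomplete representations, ours attains the smallest possible $\eta$ for a pulse lasting half a trap period and is within a factor $\sqrt2$ of it for short pulses.

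## I. Introduction

A light pulse that changes the internal state of an atom also changes its momentum. Atom interferometers exploit this recoil, while clocks and qubits have to control it. In both settings the Doppler shift feeds the motion back into the internal dynamics, so the two must be solved together.

For a free or uniformly accelerated atom, each momentum obeys its own two-level equation [1,2]. Once the potential is curved, the Doppler shifts at different times no longer commute. Antoine and Bordé identified this obstacle for quadratic Hamiltonians and discussed formal expansions and approximations that remove one of the canonical operators [3]. Bertoldi, Minardi and Prevedelli treated finite pulses and weak anharmonicities perturbatively [4].

Böhringer and Friedrich [5] showed that each internal matrix element of the propagator obeys a separate oscillator equation, in which the detuning operator acts as a damping. They assumed a constant Rabi frequency and potentials that agree up to a constant. For curved potentials they expanded in the potential strength. The corrections contain unbounded operators, and no error estimate is given.

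Most recently, Glick and Kovachy covered general potentials, rotations and pulse shapes by expanding in the pulse duration [6]. They leave detunings comparable to the Rabi frequency to future work, and they report disagreements among published finite-pulse corrections. In this article we give a solution that needs no small parameter and has an explicit error bound at every order.

### A. Overview and Key Results

We replace the eigenbasis of the detuning by an overcomplete family of coherent states. In this representation the Heisenberg operators differ from classical trajectories by *bounded* operators. This leads to three results:

1. The convergent series of Eq. (12), with the parameter of Eq. (16) or Eq. (18).
2. The solution for quadratic potentials, Eqs. (22) and (23).
3. The lower bound of Eq. (19), together with the impossibility of using a basis.

Several tools are borrowed. Spin precession along classical trajectories is the known semiclassical limit of such systems [7,8]. For spins coupled linearly to bosons, Amour, Lascar and Nourrigat expanded the symbol of the propagator to any order with remainder estimates [9]. A static harmonic trap with constant drive gives the quantum Rabi model, whose propagator is known as a power series in the parameter that plays the role of our Rabi frequency [10]. Correcting a wave-packet approximation [11] by a Volterra series is standard for scalar equations [12]. Grönwall comparisons of quantum and classical motion appear, for transport distances, in Refs. [13,14].

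Our contribution is the operator-norm comparison of Eq. (15) and the explicit factorial bounds for the driven atom. These hold uniformly in the state and, for plane waves, in the drive. We also show that the resulting expansion parameter is nearly optimal.

Section II derives the series and its limits. Section III applies it to linear, quadratic and anharmonic potentials, and Sec. IV concludes. Three longer calculations are given in the appendices.

## II. Reducing Driven Rabi Models to Classical Oscillators

Script letters denote operators on the full Hilbert space and hats denote operators on the motional space $L^2(\mathbb R^d)$. Norms of matrices and operators are operator norms. The drive acts between $t_i=-T/2$ and $t_f=T/2$, and may consist of several pulses.

In the rotating-wave approximation the Hamiltonian is

$$
\mathcal H_{\rm lab}=\frac{\hat p^2}{2m}+\begin{pmatrix}V_e(\hat x,t)&\hbar\Omega(\hat x,t)e^{ik\cdot\hat x}\\ \hbar\Omega^*(\hat x,t)e^{-ik\cdot\hat x}&V_g(\hat x,t)\end{pmatrix}. \tag{1}
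$$

The complex function $\Omega$ contains the envelope, laser phase, beam profile and wavefront. The wave vector may vary smoothly in time, with $|k(t)|\le k_0$. The model of Ref. [5] has $d=1$, constant $k$, constant $V_e-V_g$ and $\Omega=\Omega_0e^{i\varphi(t)}$.

The usual substitution $\psi_{\rm lab}=e^{i\sigma_zk\cdot\hat x/2}\psi$ gives $\mathcal H=\hat H_0+\hbar h(\hat x,\hat p,t)$, where

$$
\begin{aligned}
\hat H_0&=\frac{\hat p^2}{2m}+V(\hat x,t), & V&=\frac{V_e+V_g}{2}+\frac{\hbar^2k^2}{8m},\\
h&=\sigma_z\frac{k\cdot p}{2m}+M(x,t), & M&=\sigma_z\Big(\frac{V_e-V_g}{2\hbar}+\frac{\dot k\cdot x}{2}\Big)+\Omega\sigma_++\Omega^*\sigma_- .
\end{aligned} \tag{2}
$$

We assume that $V$ and $M$ are smooth in $x$. The derivatives of $V$ of order at least two, and those of $M$ of order at least one, are assumed bounded. The time dependence is piecewise continuous, uniformly in $x$ for these derivatives.

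Under these conditions the unitary propagators $\mathcal U(t,t')$ of $\mathcal H$ and $\hat S(t)$ of $\hat H_0$, with $\hat S(0)=1$, exist and preserve the Schwartz space [15]. We derive operator identities on that space and extend them by continuity.

Let $(q_t,p_t)$ be the Newtonian trajectory in $V$ that passes through $\xi=(q,p)$ at $t=0$. Along it, $h$ becomes an ordinary Hermitian matrix $h_t(\xi)=h(q_t,p_t,t)$. We define the unitary $2\times2$ matrix $u$ by

$$
i\partial_tu(t,t';\xi)=h_t(\xi)\,u(t,t';\xi),\qquad u(t',t';\xi)=1. \tag{3}
$$

Write $h_t=\delta_t\sigma_z+\Omega_t\sigma_++\Omega_t^*\sigma_-$. Wherever $\Omega_t$ is differentiable and nonzero, the amplitude $v=e^{i\int\delta_tdt}u_{ej}$ obeys

$$
\ddot v-\big(2i\delta_t+\dot\Omega_t/\Omega_t\big)\dot v+|\Omega_t|^2v=0. \tag{4}
$$

The amplitude $e^{-i\int\delta_tdt}u_{gj}$ obeys the same equation with conjugated coefficients. These are the oscillator equations of Ref. [5] with numbers in place of operators. Our task is to rebuild $\mathcal U$ from their solutions.

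For this purpose we take a Gaussian of width $s$ and its phase-space translates,

$$
\phi(x)=(2\pi s^2)^{-d/4}e^{-x^2/4s^2},\qquad \phi_\xi(x)=e^{ip\cdot(x-q)/\hbar}\phi(x-q). \tag{5}
$$

We set $(J\psi)(\xi)=\langle\phi_\xi|\psi\rangle$ and use the measure $d\xi=dq\,dp/(2\pi\hbar)^d$. For a matrix function $F$, Plancherel's theorem in $p$ gives

$$
\int d\xi\,\Big|\int dx\,e^{-ip\cdot(x-q)/\hbar}F(q,x)\psi(x)\Big|^2=\iint dq\,dx\,|F(q,x)\psi(x)|^2. \tag{6}
$$

Hence a transform whose window satisfies $\|F(q,x)\|\le W(x-q)$ has norm at most $\|W\|_{L^2}$. If $F$ is a scalar function of $x-q$, the transform is $\|F\|_{L^2}$ times an isometry. In particular $J^\dagger J=1$.

Now let $J_t$ be any family of isometries into phase-space functions that is differentiable on Schwartz states. Its failure to convert the quantum dynamics into Eq. (3) is measured by the *defect*

$$
\Delta(t)=i\dot J_t+J_t\mathcal H/\hbar-h_tJ_t. \tag{7}
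$$

Suppose that $\|\Delta(t)\|\le\beta(t)$ and put $\eta=\int_{t_i}^{t_f}\beta\,dt$. Since $\partial_ru(t,r)=iu(t,r)h_r$, we have

$$
\partial_r\big[u(t,r)J_r\,\mathcal U(r,t')\big]=-iu(t,r)\Delta(r)\,\mathcal U(r,t').
$$

Integration yields

$$
J_t\,\mathcal U(t,t')=u(t,t')J_{t'}-i\int_{t'}^tdr\,u(t,r)\Delta(r)\,\mathcal U(r,t'). \tag{8}
$$

Applying $J_t^\dagger$ produces the Volterra equation

$$
\mathcal U(t,t')=\mathcal U_0(t,t')+\int_{t'}^tdr\,\mathcal R(t,r)\,\mathcal U(r,t'), \tag{9}
$$

with

$$
\mathcal U_0(t,t')=J_t^\dagger u(t,t')J_{t'},\qquad \mathcal R(t,r)=-iJ_t^\dagger u(t,r)\Delta(r). \tag{10}
$$

Its iterates are

$$
\mathcal U_n(t,t')=\int_{t'}^tdr\,\mathcal R(t,r)\,\mathcal U_{n-1}(r,t'). \tag{11}
$$

After $N$ iterations, the remainder is the integral of $\mathcal R(t,r_1)\cdots\mathcal R(r_{N-1},r_N)\,\mathcal U(r_N,t')$ over $t>r_1>\dots>r_N>t'$. Because $u$ and $\mathcal U$ are unitary, the integrand has norm at most $\beta(r_1)\cdots\beta(r_N)$. Therefore

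$$
\boxed{\ \Big\|\,\mathcal U(t_f,t_i)-\sum_{n=0}^{N-1}\mathcal U_n(t_f,t_i)\Big\|\le\frac{\eta^N}{N!}\ } \tag{12}
$$

Together with the two constructions of $J_t$ that follow, this is the first key result. The work lies in showing that the defect is bounded although the Doppler shift is not.

### A. Transported Coherent States

The first construction treats the undriven motion exactly by choosing $J_t=J\hat S^\dagger(t)$. With $\hat x_S=\hat S^\dagger\hat x\hat S$ and $\hat p_S=\hat S^\dagger\hat p\hat S$, the defect is

$$
\Delta(t)=\big[J\,h(\hat x_S,\hat p_S,t)-h_tJ\big]\hat S^\dagger(t).
$$

For this construction we also assume the representations

$$
V=V_2+\int e^{i\kappa\cdot x}d\rho_t(\kappa),\qquad M=M_0(t)+\sigma_zf(t)\cdot x+\int e^{i\kappa\cdot x}d\nu_t(\kappa).
$$

Here $V_2(x,t)$ is a polynomial of degree at most two in $x$. The measures $\rho_t$ and $\nu_t$ are finite, $\nu_t$ is matrix-valued, and $\sup_t\int|\kappa|\,d|\rho_t|<\infty$. Only two constants, assumed finite, enter the result:

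$$
m\omega^2=\sup_t\Big(\|\nabla^2V_2\|+\int|\kappa|^2d|\rho_t|\Big),\qquad \mu=\sup_t\Big(|f|+\int|\kappa|\,d|\nu_t|\Big). \tag{13}
$$

This class contains gravity, gravity gradients, optical lattices and all smooth localized potentials. For a one-dimensional parabola, Gaussian well or cosine lattice, $m\omega^2$ equals the largest value of $|V''|$. For the coupling of Ref. [5], $\mu=0$.

We compare quantum and classical motion through

$$
X(t)=\sup_{|n|=1}\|J\,n\cdot\hat x_S-n\cdot q_tJ\|,\qquad P(t)=\frac1m\sup_{|n|=1}\|J\,n\cdot\hat p_S-n\cdot p_tJ\|. \tag{14}
$$

Equation (6) gives $X(0)=s$ and $P(0)=\hbar/2ms$. Appendix A shows that at all times

$$
\begin{aligned}
X(t)&\le s\cosh\omega t+\frac{\hbar}{2ms\omega}\sinh\omega|t|,\\
P(t)&\le s\omega\sinh\omega|t|+\frac{\hbar}{2ms}\cosh\omega t,\\
\|\Delta(t)\|&\le\tfrac12k_0P(t)+\mu X(t).
\end{aligned} \tag{15}
$$

Integrating over the pulse gives $\eta=s\Lambda_1+\hbar\Lambda_2/2ms$. With $\theta=\omega T/2$, the coefficients are

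$$
\Lambda_1=k_0(\cosh\theta-1)+\frac{2\mu}{\omega}\sinh\theta,\qquad \Lambda_2=\frac{k_0}{\omega}\sinh\theta+\frac{2\mu}{\omega^2}(\cosh\theta-1).
$$

The width $s$ is unrelated to the state of the atom, so we may optimize it. The choice $s^2=\hbar\Lambda_2/2m\Lambda_1$ yields

$$
\eta^2=\frac{2\hbar}{m}\Lambda_1\Lambda_2=\frac{\hbar T^2}{m}\Big(\frac{k_0\omega^2T}{8}+\mu\Big)\Big(k_0+\frac{\mu T}{2}\Big)\big[1+O(\theta^2)\big]. \tag{16}
$$

For $\mu=0$ and $\omega T\ll1$ this becomes $\eta^2\simeq\hbar k_0^2\omega^2T^3/8m$. The position, velocity and size of the atomic wave packet do not appear.

### B. Frozen Coherent States

Like the expansion of Ref. [5], the first construction uses the undriven propagator $\hat S$. The second needs only classical input and no Fourier representation. Let $\omega_0>0$ and $\mu_0$ satisfy

$$
\|\nabla^2V\|\le m\omega_0^2,\qquad \|M(x,t)-M(y,t)\|\le\mu_0|x-y|.
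$$

We move each Gaussian rigidly along its trajectory [11]:

$$
(J_t\psi)(\xi)=\langle\phi_\xi^t|\psi\rangle,\qquad \phi_\xi^t=e^{iA_t/\hbar}\phi_{(q_t,p_t)},\qquad \dot A_t=\frac{p_t^2}{2m}-V(q_t,t)-E_0,
$$

with $A_0=0$ and $E_0=d\hbar^2/8ms^2$. By Liouville's theorem $J_t$ is an isometry. Differentiating and using Newton's equations gives

$$
(\hat H_0-i\hbar\partial_t)\phi_\xi^t=\Big[\frac{(\hat p-p_t)^2}{2m}-E_0+V(\hat x)-V(q_t)-\nabla V(q_t)\cdot(\hat x-q_t)\Big]\phi_\xi^t. \tag{17}
$$

The defect acts as

$$
(\Delta\psi)(\xi)=\hbar^{-1}\big\langle(\hat H_0-i\hbar\partial_t)\phi_\xi^t\big|\psi\big\rangle+\big\langle\phi_\xi^t\big|[h(\hat x,\hat p,t)-h_t]\psi\big\rangle .
$$

We take $(q_t,p_t)$ as integration variables and apply Eq. (6) to each of the four contributions.

| Contribution | Window or majorant | $L^2$ norm |
|---|---|---|
| Kinetic energy | $(\hat p^2/2m-E_0)\phi/\hbar$ | $\sqrt{2d}\,\hbar/8ms^2$ |
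| Taylor remainder of $V$ | $m\omega_0^2x^2\phi/2\hbar$ | $\sqrt{d(d+2)}\,m\omega_0^2s^2/2\hbar$ |
| Doppler shift | $k\cdot\hat p\,\phi/2m$ | at most $\hbar k_0/4ms$ |
| Variation of $M$ | $\mu_0\lvert x\rvert\phi$ | $\sqrt d\,\mu_0s$ |

With $s^2=\hbar/2m\omega_0$, Eq. (12) therefore holds with

$$
\eta=T\Bigg[\frac{\sqrt{2d}+\sqrt{d(d+2)}}{4}\,\omega_0+\Big(\frac{k_0\omega_0}{2}+\sqrt d\,\mu_0\Big)\sqrt{\frac{\hbar}{2m\omega_0}}\Bigg]. \tag{18}
$$

Every term of this series is an integral over Gaussians, Newtonian trajectories and solutions of Eq. (3). For short plane-wave pulses Eq. (16) is the smaller parameter, whereas Eq. (18) grows only linearly with $T$.

### C. Limits to Diagonalizing the Detuning

One may ask whether a different representation would do much better. Consider $d=1$, $V=m\omega^2x^2/2$, constant $k$ and $\mu=0$. Up to a number, the detuning in the interaction picture is

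$$
\hat\delta(t)=\frac{k}{2m}\big(\hat p\cos\omega t-m\omega\hat x\sin\omega t\big).
$$

Let $J$ now be *any* isometry from $L^2(\mathbb R)$ into the square-integrable functions on a measure space. Let $\delta_t$ be any real functions on that space with $\|J\hat\delta(t)-\delta_tJ\|\le\beta(t)$. Appendix B proves two statements.

First, $\eta=\int\beta\,dt$ always satisfies

$$
\boxed{\ \eta^2\ge\frac{\hbar k^2\omega T^2}{8m}\,\Big|\sin\frac{\omega T}{2}\Big|\ } \tag{19}
$$

For $\omega T\to0$ the right-hand side is asymptotic to $\hbar k^2\omega^2T^3/16m$, half the value in Eq. (16). Our $\eta$ is thus within a factor $\sqrt2$ of the optimum in this limit. Section III B shows that Eq. (19) is attained at $\omega T=\pi$.

Second, if $J$ is unitary, then $\eta=\infty$. The strategy of diagonalizing the detuning [5] therefore cannot be extended to a harmonic trap with a bounded error, however weak the trap. Overcompleteness is necessary.

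### D. Pulse Shapes, Chirps and Phase Noise

The position-independent part of $M$ cancels in the defect. Uniform detunings, chirps and plane-wave envelopes are therefore contained in $u$ and leave $\eta$ unchanged. The same is true of a position-independent laser phase multiplying any beam profile, because it only conjugates $M$ by a unitary matrix. We never differentiate this phase, so Eq. (12) holds for each realization of continuous phase noise, including a Wiener process.

## III. Applications

### A. Atomic Diffraction in Vanishing and Linear Potentials

For $\omega=\mu=0$, Eq. (15) gives $\eta=\hbar k_0T/4ms$, which vanishes as $s\to\infty$. The matrix $u$ depends only on $p$, and $J^\dagger uJ$ is $u(\hat p)$ smoothed over the momentum width $\hbar/2s$. In the limit, the interaction-picture propagator

$$
\mathcal U_S=\hat S^\dagger(t_f)\,\mathcal U(t_f,t_i)\,\hat S(t_i)
$$

equals $u(t_f,t_i;\hat p)$. The solvable cases of Refs. [1,2,5] are thus recovered from the first term of the series.

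### B. Atomic Diffraction in Quadratic Potentials

Let $\rho_t=\nu_t=0$. This covers time-dependent traps, gravity gradients and uniform Stern–Gerlach forces. It also covers a rotating apparatus, which in the inertial frame has a rotating $k(t)$.

The detuning $\delta_t(\xi)$ is now affine in $\xi$, and the detuning operator is exactly $\hat\delta(t)=\delta_t(\hat x,\hat p)$. Define

$$
c(t)=s\nabla_q\delta_t+\frac{i\hbar}{2s}\nabla_p\delta_t,\qquad \varepsilon=\frac12\Big(\int_{t_i}^{t_f}|c|\,dt\Big)^2. \tag{20}
$$

Equation (6) gives $\|\Delta(t)\|=|c(t)|$. For the width chosen in Eq. (16) we therefore have $\varepsilon\le\eta^2/2$.

Other widths are also allowed. In the trap of Sec. II C, the ground-state width $s^2=\hbar/2m\omega$ makes $|c|$ constant, and

$$
\varepsilon=\frac{\hbar k^2\omega T^2}{16m}. \tag{21}
$$

The integrated defect $\sqrt{2\varepsilon}$ then saturates Eq. (19) at $\omega T=\pi$.

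The corrections can now be computed separately at each phase-space point. For $n\ge0$ and multi-indices $\alpha\in\mathbb N_0^d$, let the $2\times2$ matrices $w_{n,\alpha}(t;\xi)$ solve

$$
\dot w_{n,\alpha}=-ih_tw_{n,\alpha}+\sigma_z\sum_{j=1}^d\big(c_j\,w_{n-1,\alpha+e_j}+\alpha_jc_j^*\,w_{n,\alpha-e_j}\big). \tag{22}
$$

Here $e_j$ is the $j$th unit vector, and terms with a negative index vanish. At $t_i$ we set $w_{0,0}=1$ and all other matrices to zero, so that $w_{0,0}=u$.

The equations with $n+|\alpha|<N$ form a closed system. It is triangular, since each source term has a smaller value of $2n+|\alpha|$. In one dimension it contains $N(N+1)/2$ matrices. Appendix C proves the second key result,

$$
\boxed{\ \Big\|\,\mathcal U_S-\int d\xi\,\sum_{n=0}^{N-1}w_{n,0}(t_f;\xi)\otimes|\phi_\xi\rangle\langle\phi_\xi|\,\Big\|\le\frac{\varepsilon^N}{N!}\ } \tag{23}
$$

The structure of Eq. (22) resembles the hierarchies used for open systems [16]. Here it removes exactly the vacuum fluctuations introduced by the coherent states.

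As an example, take the stronger trap in Fig. 3 of Ref. [5]. In units of the Rabi frequency it has $\omega^2=0.24$ and $\hbar k^2/m=0.5$, and a $2\pi$ pulse lasts $T=\pi$. Equation (21) gives $\varepsilon\approx0.151$. Four terms guarantee an error below $3\times10^{-5}$ and eight terms an error below $10^{-11}$, for every initial state.

For Raman transitions in $^{87}$Rb, $\hbar k^2/m\approx1.9\times10^5\,\mathrm s^{-1}$. Consider an entire interferometer with fixed $k$ and total duration $1\,$s in a gradient $\omega^2=3\times10^{-6}\,\mathrm s^{-2}$. Equation (16) gives $\varepsilon\le0.036$. Five terms then guarantee an error below $10^{-9}$ for any pulse shapes and detunings. This includes the regime of detunings comparable to the Rabi frequency that was left open in Ref. [6].

### C. Anharmonic Traps and Transition Probabilities

Consider the same transition in a one-dimensional Gaussian well with $\omega=2\pi\times100\,$Hz, with or without gravity. For a $20\,\mu$s pulse Eq. (16) gives $\eta\approx8.7\times10^{-3}$. The errors after one, two and three terms are below $9\times10^{-3}$, $4\times10^{-5}$ and $2\times10^{-7}$. These bounds also hold for states that fill the anharmonic part of the well or escape from it.

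Equation (8) also controls the common practice of averaging two-level solutions over classical trajectories. For the initial state $|g\rangle\otimes\psi$, let $P_e$ be the exact excitation probability and let

$$
P_{\rm cl}=\int d\xi\,|u_{eg}(t_f,t_i;\xi)|^2\,|(J_{t_i}\psi)(\xi)|^2.
$$

For transported coherent states, the weight is the Husimi function of $\psi$ after undriven evolution to the middle of the pulse. Projecting Eq. (8) onto $|e\rangle$ and using the triangle inequality gives

$$
\big|\sqrt{P_e}-\sqrt{P_{\rm cl}}\,\big|\le\eta. \tag{24}
$$

## IV. Conclusion

We have expressed the propagator of a driven two-level atom through classical oscillator equations by a series that converges in operator norm. Compared with Ref. [5], the potentials may be strong and state dependent, the drive may vary in space and time, and every truncation has an explicit error bound. For quadratic potentials each order requires only a finite system of ordinary differential equations and one phase-space integral.

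Some limits remain. We work within the rotating-wave approximation and neglect spontaneous emission. The mean curvature and the differential force must be bounded, which excludes two ideal parabolas of different frequency but includes two different Gaussian wells. Truncated sums are unitary only up to an error of the stated order. The optimality statement concerns the parameter $\eta$, and we have not analyzed the cost of discretizing the integrals. All numbers above are evaluations of the analytic bounds.

## Appendix A: Distance between Heisenberg Operators and Trajectories

We first show that $X$ and $P$ are bounded on $[t_i,t_f]$. For a Schwartz state $\psi$, the Heisenberg and Newton equations give

$$
\begin{aligned}
\partial_t(J\hat x_S-q_tJ)\psi&=(J\hat p_S-p_tJ)\psi/m,\\
\partial_t(J\hat p_S-p_tJ)\psi&=-\big[J\nabla V(\hat x_S)-\nabla V(q_t)J\big]\psi .
\end{aligned} \tag{A1}
$$

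The part $V_2$ contributes $-\nabla^2V_2\,(J\hat x_S-q_tJ)\psi$. The rest has norm at most $2\sup|\nabla(V-V_2)|\,\|\psi\|$, which is finite by assumption. Thus Eq. (A1) is a linear system whose initial data and source are bounded by constants times $\|\psi\|$. Its solution obeys a bound of the same kind.

To obtain the constants, we differentiate $e^{i(1-\lambda)\kappa\cdot q_t}Je^{i\lambda\kappa\cdot\hat x_S}$ with respect to $\lambda$ and integrate:

$$
Je^{i\kappa\cdot\hat x_S}-e^{i\kappa\cdot q_t}J=i\int_0^1d\lambda\,e^{i(1-\lambda)\kappa\cdot q_t}\big(J\kappa\cdot\hat x_S-\kappa\cdot q_tJ\big)e^{i\lambda\kappa\cdot\hat x_S}. \tag{A2}
$$

This is the standard Fourier argument for operator Lipschitz functions [17], also used for anharmonic lattices [18]. The right-hand side has norm at most $|\kappa|X(t)$. Integrating against $i\,n\cdot\kappa\,d\rho_t$ or $d\nu_t$ and adding the polynomial parts gives, for unit vectors $n$,

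$$
\|J\,n\cdot\nabla V(\hat x_S)-n\cdot\nabla V(q_t)J\|\le m\omega^2X,\qquad \|JM(\hat x_S)-M(q_t)J\|\le\mu X. \tag{A3}
$$

The second inequality, together with the Doppler term, gives the last line of Eq. (15). The first, inserted into Eq. (A1), gives for $t\ge0$

$$
X(t)\le s+\int_0^tP\,dr,\qquad P(t)\le\frac{\hbar}{2ms}+\omega^2\int_0^tX\,dr.
$$

Since $X$ and $P$ are bounded, iteration shows that they lie below the solutions of the corresponding equalities. These solutions are the hyperbolic functions in Eq. (15). Negative times are treated in the same way.

## Appendix B: Lower Bounds on the Defect

Fix two times $t,t'$ at which $\beta$ is finite, and set $\hat A=\hat\delta(t)$ and $\hat B=\hat\delta(t')$. Then

$$
[\hat A,\hat B]=i\Gamma,\qquad |\Gamma|=\frac{\hbar k^2\omega}{4m}|\sin\omega(t-t')|.
$$

The operators $E_A=\delta_tJ-J\hat A$ and $E_B=\delta_{t'}J-J\hat B$ are bounded. Hence $\hat D_A=J^\dagger E_A$ and $\hat D_B=J^\dagger E_B$ are bounded and self-adjoint.

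**Arbitrary isometries.** We adapt Appleby's averaging argument for joint measurements [19]. The number $\langle\delta_tJ\psi|\delta_{t'}J\psi\rangle$ is real. For a normalized Schwartz state, the vanishing of its imaginary part reads

$$
0=\frac\Gamma2+\operatorname{Im}\langle\hat A\psi|\hat D_B\psi\rangle+\operatorname{Im}\langle\hat D_A\psi|\hat B\psi\rangle+\operatorname{Im}\langle E_A\psi|E_B\psi\rangle. \tag{B1}
$$

Insert $\psi=e^{ia\hat A}e^{ib\hat B}\phi$, where the order of the exponentials affects only a phase. The second term becomes $\frac12\partial_a\langle\hat D_B\rangle$ and the third becomes $-\frac12\partial_b\langle\hat D_A\rangle$.

Both are derivatives of bounded functions, so their averages over $(a,b)\in[0,L]^2$ vanish as $L\to\infty$. The last term has modulus at most $\beta(t)\beta(t')$. Hence $\beta(t)\beta(t')\ge|\Gamma|/2$, which implies

$$
\beta(t)+\beta(t')\ge\sqrt{2|\Gamma|}.
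$$

Setting $t'=t+T/2$ and integrating over $-T/2\le t\le0$ proves Eq. (19).

**Unitary maps.** Here we use the Fredholm index obstruction familiar from Ref. [20]. Suppose that $J$ is unitary and $\Gamma\ne0$. Since $\hat A$ and $\hat B$ are essentially self-adjoint on the Schwartz space,

$$
J^\dagger(\delta_t+i\delta_{t'})J=\hat A+i\hat B+\hat D_A+i\hat D_B \tag{B2}
$$

with domain $D(\hat x)\cap D(\hat p)$. The left-hand side is a normal operator.

The operator $\hat A+i\hat B$ is unitarily equivalent to a nonzero multiple of an annihilation or creation operator. It is therefore Fredholm with index $\pm1$. Its domain embeds compactly in $L^2$, so adding a bounded operator preserves the index.

A normal operator has the same kernel as its adjoint and hence index zero, which is a contradiction. Thus $\beta$ cannot be finite at two times with $\Gamma\ne0$. It is infinite almost everywhere, and $\eta=\infty$.

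## Appendix C: Solution for Quadratic Potentials

We expand in $\Omega(t)$ and label the terms by internal histories $\sigma(t)=\pm1$ with finitely many jumps. Each jump carries a factor $-i\Omega\,dt$ or $-i\Omega^*dt$, and each history carries the matrix $|\sigma(t_f)\rangle\langle\sigma(t_i)|$.

This defines a measure $dm[\sigma]$ of total variation at most $2\exp\int|\Omega|\,dt$. Its finiteness justifies the interchanges below, but its size does not enter the estimate. With $\mathsf T$ denoting time ordering,

$$
\mathcal U_S=\int dm[\sigma]\,\mathsf Te^{-i\int\sigma\hat\delta\,dt},\qquad u=\int dm[\sigma]\,e^{-i\ell},\qquad \ell(\xi)=\int\sigma\,\delta_t(\xi)\,dt. \tag{C1}
$$

Let $\hat a$ be the annihilation operators whose vacuum is $\phi$. Then $\hat\delta(t)=\delta_t(0)+c^*\cdot\hat a+c\cdot\hat a^\dagger$. Define

$$
Q[\sigma]=\iint_{t>t'}dt\,dt'\,\sigma(t)\sigma(t')\,c(t)\cdot c^*(t').
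$$

Its real part is $\frac12|\int\sigma c\,dt|^2$. Since $[\hat\delta(t),\hat\delta(t')]=-2i\operatorname{Im}[c(t)\cdot c^*(t')]$ is a number, the Magnus expansion terminates:

$$
\mathsf Te^{-i\int\sigma\hat\delta\,dt}=e^{i\operatorname{Im}Q}\,e^{-i\ell(\hat x,\hat p)}.
$$

The operator $J^\dagger e^{-i\ell}J$ is the antinormally ordered exponential, which equals $e^{-\operatorname{Re}Q}e^{-i\ell(\hat x,\hat p)}$. Consequently

$$
\mathsf Te^{-i\int\sigma\hat\delta\,dt}=e^{Q}\,J^\dagger e^{-i\ell}J. \tag{C2}
$$

The entire function

$$
\mathcal F(\lambda)=\int dm[\sigma]\,e^{\lambda Q}\,J^\dagger e^{-i\ell}J \tag{C3}
$$

therefore satisfies $\mathcal F(1)=\mathcal U_S$.

**Taylor coefficients.** Let the final time $t$ vary, put $y=\int_{t_i}^t\sigma c^*dr$, and define

$$
w_{n,\alpha}=\frac1{n!}\int dm[\sigma]\,Q^ny^\alpha e^{-i\ell}.
$$

We have $\dot Q=\sigma\,c\cdot y$ and $\dot y=\sigma c^*$, and a factor $\sigma(t)$ acts as $\sigma_z$ from the left. Differentiation therefore gives Eq. (22) with the stated initial values. Hence $\mathcal F^{(n)}(0)/n!=J^\dagger w_{n,0}J$, which is the $n$th term in Eq. (23).

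**Remainder.** Introduce auxiliary oscillators $\hat b$ with vacuum $|0\rangle$, and set $\hat\chi(t)=c\cdot\hat b+c^*\cdot\hat b^\dagger$. The commutators of $\hat\chi$ are opposite to those of $\hat\delta$. For $0\le\lambda\le1$, the same Magnus formula gives

$$
\langle0|\mathsf Te^{-i\sqrt{1-\lambda}\int\sigma\hat\chi\,dt}|0\rangle=e^{-(1-\lambda)Q}.
$$

Combining this with Eqs. (C2) and (C3), we find

$$
\mathcal F^{(N)}(\lambda)=\langle0|\int dm[\sigma]\,Q^N\,\mathsf Te^{-i\int\sigma(\hat\delta+\sqrt{1-\lambda}\,\hat\chi)dt}\,|0\rangle. \tag{C4}
$$

Write $Q^N$ as an integral over $2N$ times and hold these times fixed. The sum over histories then reconstructs the unitary evolution generated by

$$
\Omega\sigma_++\Omega^*\sigma_-+\sigma_z\big(\hat\delta+\sqrt{1-\lambda}\,\hat\chi\big),
$$

with $\sigma_z$ inserted at each of the $2N$ times. This product is unitary, so its vacuum matrix element has norm at most one. It follows that

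$$
\|\mathcal F^{(N)}(\lambda)\|\le\Big(\iint_{t>t'}|c(t)|\,|c(t')|\,dt\,dt'\Big)^N=\varepsilon^N. \tag{C5}
$$

Similar insertions are used to bound the effect of changing a bath correlation function [21]. Taylor's formula with integral remainder on $[0,1]$ now proves Eq. (23).

The order of this bound cannot be improved. For $\Omega=0$ only constant histories contribute, and the error is exactly $|1-e^{-Q}\sum_{n<N}Q^n/n!|$. This is asymptotic to $|Q|^N/N!$ as $Q\to0$. For a short pulse in a harmonic trap, with the width used in Eq. (16), $|Q|\ge\operatorname{Re}Q\simeq\eta^2/8$.
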